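\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\jj}{\mathsf j}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\arraystretch}{1.35}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title[Threefolds of Kodaira dimension one]{Iitaka's bound for threefolds of Kodaira dimension one and its exceptions}
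\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the canonical rings of smooth complex projective threefolds of Kodaira dimension one and Iitaka volume less than $1/42$. There are exactly $59$ of them. Outside this list, Iitaka's bound $86$ for elliptic surfaces remains valid in dimension three. We deduce the optimal bound for the Iitaka fibration for each class of fibers. In particular H.-K.~Chen's bound $5868$ is replaced by the optimal value $396$.
\end{abstract}
\maketitle

\section{Introduction}
Hacon--McKernan \cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts} showed that the pluricanonical maps of a variety of general type are birational from a degree that depends only on the dimension. Hacon and McKernan conjectured that the Iitaka fibration is likewise given by a pluricanonical map of uniform degree. For threefolds this follows from work of Kawamata \cite{Ka}, Fujino--Mori \cite{FM} and Viehweg--Zhang \cite{VZ}, in Kodaira dimension zero, one and two respectively.

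We are concerned with the exact constants in Kodaira dimension one. For surfaces, Iitaka \cite{Ii} obtained the bound $86$, which comes from the Hurwitz number $\frac1{42}$, and Katsura--Ueno \cite{KU} lowered it to $14$ in the projective case. G.~Chen, Han and Liu \cite{CHL} found the smallest Iitaka volume of a log canonical surface of Kodaira dimension one. Now let $X$ be a smooth complex projective threefold of Kodaira dimension one, with canonical ring $R(X)$, plurigenera $P_m(X)$ and Iitaka volume $v(X)=\limsup P_m(X)/m$. Let $F$ be the minimal model of a general fiber of the Iitaka fibration, and let $b\in\{1,2,3,4,6\}$ be the order of $K_F$. Then $P_m(X)=0$ unless $b\mid m$. H.-K.~Chen \cite{Ch} proved that a multiple $m$ of $b$ gives the Iitaka fibration once $m\ge86$ for K3 fibers, $m\ge42$ for Enriques fibers, and $m\ge5858$ for abelian or bielliptic fibers. Hence all multiples of $12$ from $5868$ on work for every $X$. These are the best published bounds that we know of.

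We show that the bound $86$ holds for all four classes, apart from finitely many canonical rings. For rational numbers $\theta<\delta$, put
\[R_b[\theta,\delta]=\bigoplus_{n\ge0}\ \bigoplus_{n\theta\le i\le n\delta}\Cc\, t^iz^n\subset\Cc[t^{\pm1},z],\qquad \deg t=0,\quad \deg z=b.\]

\begin{thm}\label{main}
Let $X$ be a smooth complex projective threefold of Kodaira dimension one. If $R(X)$ is not one of the $59$ rings $R_b[\theta,\delta]$ of Table \ref{list}, then $|mK_X|$ defines the Iitaka fibration for every $m\ge86$ divisible by $b$. More precisely:
\begin{enumerate}[(1)]
\item $v(X)<\frac1{42}$ if and only if $R(X)$ is one of these rings. In that case $F$ is abelian if $b=1$ and bielliptic if $b=2$.
\item The $59$ graded rings are pairwise non-isomorphic, and all of them occur.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\[\begin{array}{c|c|l}
b&\delta&\theta\\\hline
1&\frac14&\frac3{13}\\
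1&\frac3{10}&\frac27,\ \frac5{17},\ \frac5{18},\ \frac7{24},\ \frac7{25},\ \frac9{32}\\
1&\frac13&\frac5{16}\\
1&\frac38&\frac4{11},\ \frac5{14},\ \frac6{17},\ \frac7{19},\ \frac9{25},\ \frac{10}{27},\ \frac{11}{31},\ \frac{13}{36},\ \frac{13}{37},\ \frac{16}{45},\ \frac{19}{54}\\
1&\frac25&\frac5{13},\ \frac7{18}\\
1&\frac7{12}&\frac47,\ \frac9{16}\\
1&\frac35&\frac7{12}\\
1&\frac7{10}&\frac{2i+1}{3i+1},\ \frac{4i}{6i-1},\ \frac{6i+1}{9i}\qquad(4\le i\le11)\\
1&\frac34&\frac8{11},\ \frac{11}{15}\\
1&\frac56&\frac9{11},\ \frac{13}{16}\\\hline
2&\frac12&\frac5{11},\ \frac6{13},\ \frac7{15}\\
2&\frac23&\frac58,\ \frac7{11},\ \frac9{14}\\
2&\frac{13}{22}&\frac6{11}
\end{array}\]
\caption{The exceptional rings. The Iitaka volume is $(\delta-\theta)/b$.}\label{list}
\end{table}

Together with a short argument for Enriques fibers, this gives the optimal form of each part of Chen's theorem. Part (1) below is his, and is included for completeness.

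\begin{thm}\label{sharp}
Let $X$ be as above and let $m$ be divisible by $b$. Then $|mK_X|$ defines the Iitaka fibration in the following cases:
\begin{enumerate}[(1)]
\item $F$ is a K3 surface and $m>85$;
\item $F$ is an Enriques surface and $m>26$;
\item $F$ is a bielliptic surface and $m>134$;
\item $F$ is an abelian surface and $m>427$.
\end{enumerate}
In each case the conclusion fails for some $X$ when $m$ equals the stated number.
\end{thm}

We can also find the minimum of every plurigenus. Let $p_{q,q'}(m)$ be the number of solutions of $m=qx+q'y$ in non-negative integers, and put
\[p(m)=\min\{p_{10,23}(m),\ p_{8,27}(m),\ p_{10,17}(m)\}.\]

\begin{cor}\label{all}
As $X$ runs over the smooth complex projective threefolds of Kodaira dimension one, the minimum of $P_m(X)$ is $p(m)$ if $12\mid m$ and $0$ otherwise. For a positive multiple $m$ of $12$:
\begin{enumerate}[(1)]
\item $|mK_X|$ defines the Iitaka fibration for all $X$ if and only if $m\ge396$ or $m\in\{240,336,360,372\}$;
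\item $|mK_X|\ne\emptyset$ for all $X$ if and only if $m\ge120$ and $m\ne144$.
\end{enumerate}
\end{cor}

Here is an outline of the proof. For K3 and Enriques fibers we use the computer calculation of baskets in \cite{Ch}. No other step needs a computer. For abelian and bielliptic fibers we compute the canonical bundle formula exactly, from the N\'eron model of the Jacobian and the local classes of a torsor. If the volume is below $\frac1{42}$, the formula turns out to have only two fractional coefficients, which makes $R(X)$ a monomial ring. Local considerations leave a finite list of candidates. Some of them are ruled out by the Hodge index theorem for a twisted local system (Lemma \ref{nine}), and we construct all the others.

Section \ref{prel} sets up the formula. Section \ref{k3} treats K3 and Enriques fibrations, and Section \ref{ab} treats abelian and bielliptic fibrations. Section \ref{end} assembles the proofs and gives the examples.

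\section{Preliminaries}\label{prel}
Let $f\colon X\to C$ be a fibration from a smooth projective threefold to a smooth curve, whose general fiber has Kodaira dimension zero. Put $K=\Cc(C)$ and let $X_K$ be the minimal model of the generic fiber. We write $\{x\}=x-\rd x$. A \emph{Hurwitz sum} is a number $-2+\sum(1-1/q_i)$ with positive integers $q_i$. A positive Hurwitz sum is at least $\frac1{42}$.

\subsection{The canonical ring}
Fix a rational $b$-canonical form $\sigma$ on $X$ that generates $\omega_{X_K}^{\otimes b}$. Let $A$ be the $\Q$-divisor on $C$ whose coefficient at $P$ is
\[\min_{E\subset f^{-1}(P)}\frac{\ord_E\sigma}{b\cdot\ord_Ef^*P},\]
where $E$ runs over the components of the fiber. By construction
\[f_*\Oo_X(mK_X)=\Oo_C(\rd{mA})\,\sigma^{m/b}\qquad(b\mid m).\]
So $\kappa(X)=1$ exactly when $\deg A>0$. In that case $f$ is the Iitaka fibration and $v:=v(X)=\deg A$. If moreover $C=\Pp^1$, then $|mK_X|$ defines $f$ if and only if $P_m(X)\ge2$.

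\begin{lem}\label{mono}
Assume that $C=\Pp^1$, that $v>0$, and that $bA$ is integral outside two points $P_1,P_2$. Let $\delta$ be congruent modulo $\Z$ to the coefficient of $bA$ at $P_1$, and put $\theta=\delta-bv$. Then $R(X)\cong R_b[\theta,\delta]$. This graded ring determines $b$ and the unordered pair $\delta,-\theta$ in $\Q/\Z$.
\end{lem}
\begin{proof}
We have $bA\sim\delta P_1-\theta P_2$. Choose a coordinate $t$ with $P_1=\infty$ and $P_2=0$ to get the isomorphism. An isomorphism of graded rings identifies the curves $\operatorname{Proj}R$, and it identifies the divisors $bA$ up to a principal divisor.
\end{proof}

\subsection{Koll\'ar's vanishing theorem}
The following is a form of \cite[Lemma 2.8]{Ch}.

\begin{lem}\label{van}
Assume that $v>0$ and $b\mid m$, and let $r\ge0$ be an integer with $(m-1)v>r$. Then $P_m(X)\ge r$, and if $r\ge2$ then $|mK_X|$ defines $f$. Moreover, if $g(C)\ge1$ then $v\ge\frac16$.
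\end{lem}
\begin{proof}
On a minimal model $f'\colon X'\to C$ we have $K_{X'}\sim_\Q f'^*A$ by abundance. If $D$ is a divisor of degree $r$ on $C$, then $mK_{X'}-f'^*D\equiv K_{X'}+f'^*((m-1)A-D)$, and $(m-1)A-D$ is ample. Koll\'ar's theorem \cite[Theorem 10.19]{Ko} gives $H^1(C,\rd{mA}-D)=0$. As $D$ is arbitrary, $h^0(\rd{mA})\ge r$, and $\rd{mA}$ is very ample if $r\ge2$. If $g(C)\ge1$, take $r=0$ and $m=\max\{b,2\}$. The vanishing for all $D$ of degree zero forces $\deg\rd{mA}>2g(C)-2$, so $v\ge1/m$.
\end{proof}

\subsection{N\'eron models}\label{ner}
From now on $C=\Pp^1$. Let $J$ be an abelian variety over $K$. Let $\E$ be the bundle of invariant one-forms on its N\'eron model, and put $e(J)=\deg\E$. At a point $P$ with local parameter $t$, let $L$ be the fraction field of the henselian local ring, and put $L_k=L(t^{1/k})$. Let $\Lambda$ be the first integral homology group of a nearby fiber, let $V=\Lambda\otimes\Q$, and let $T$ be the counterclockwise monodromy. We use the following standard facts.
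\begin{enumerate}[(N1)]
\item There are a basis $\omega_i$ of $\E$ at $P$ and rational numbers $\alpha_i\in[0,1)$, called the \emph{jumps}, such that for every $k$ the forms $t^{\rd{k\alpha_i}/k}\omega_i$ are a basis of the invariant forms on the N\'eron model over $L_k$. The eigenvalues of $T$ are the numbers $e^{\pm2\pi\ii\alpha_i}$. See \cite{Ed,HN}. In characteristic zero $\E$ and the jumps are invariant under isogeny.
\item On a finite cover of $C$ over which $J$ is semistable, the bundle $\Hh$ of invariant forms has the local bases $t^{\alpha_i}\omega_i$. It is nef, by \cite{Fu} applied to a Jacobian with $J$ as an isogeny factor. In particular $\mu(J):=e(J)-\sum_{P,i}\alpha_i(P)\ge0$.
\item $H^0(C,\E^\vee)$ is the Lie algebra of the \emph{constant part} of $J$, its largest abelian subvariety defined over $\Cc$. So if the constant part is zero, $\E$ is a sum of line bundles of positive degree.
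\end{enumerate}
For an elliptic curve, the fibers $I_n,II,III,IV,I_n^*,IV^*,III^*,II^*$ have as jumps, in this order, the elements of
\[\Sigma=\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\}.\]
We write
\[\vartheta(k,\alpha)=\frac{1+\rd{k\alpha}}k=\alpha+\frac{1-\{k\alpha\}}k\]
for the smallest multiple of $1/k$ that exceeds $\alpha$. It does not increase when $k$ is replaced by a multiple.

\subsection{Torsors}
The absolute Galois group of $L$ is $\hat\Z$, and $J(L)$ has a divisible subgroup of finite index. Kummer theory therefore gives
\[H^1(L,J)=H^1(\hat\Z,V/\Lambda)=V/(\Lambda+(T-1)V).\]
Restriction to $L_k$ is induced by $1+T+\dots+T^{k-1}$. The group vanishes if no jump at $P$ is zero. For a given torsor, the set of $k$ such that it has an $L_k$-point is closed under greatest common divisors, by corestriction. So this set consists of the multiples of one integer $u$, the \emph{index} of the torsor at $P$.

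\begin{thm}[Ogg \cite{Og}, Shafarevich \cite{Sh}]\label{OS}
If the constant part of $J$ is zero, then $H^1(K,J)$ maps onto the direct sum, over all $P\in C$, of the local groups $H^1(L,J)$.
\end{thm}

\begin{lem}\label{index}
Let $J$ be an abelian surface with jumps $0$ and $\beta\ne0$ at $P$. Let $N$ be the denominator of $\beta$, let $\Phi$ be the $N$-th cyclotomic polynomial, and put $\ell=\Phi(1)$. Let $\bar\Lambda_0\subset\bar\Lambda$ be the images of $\Lambda\cap\Phi(T)V$ and $\Lambda$ in $\bar V=V/(T-1)V$. Then every $u$ with $N\nmid u$ or $\ell N\mid u$ is the index of a $J$-torsor over $L$. If $\bar\Lambda_0=\ell\bar\Lambda$, no other index occurs.
\end{lem}
\begin{proof}
Write $V=V'\oplus V''$, where $T$ is unipotent on $V''$ and has eigenvalues of order $N$ on $V'$. Represent a class in $\bar V/\bar\Lambda$ by $x\in V''$, with image $\xi\in\bar V$. Its restriction to $L_k$ is represented by $kx$. Now $(T^k-1)V$ equals $(T-1)V$ if $N\nmid k$, and it equals $(T-1)\Phi(T)V$ if $N\mid k$. So the restriction vanishes if and only if $k\xi\in\bar\Lambda$ in the first case, and $k\xi\in\bar\Lambda_0$ in the second.

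Note that $\ell\bar\Lambda\subset\bar\Lambda_0$, and that $\ell$ is $1$ or a prime. Take a primitive vector $\lambda\in\bar\Lambda$. If $N\nmid u$ or $\lambda\in\bar\Lambda_0$, then $\xi=\lambda/u$ has index $u$. If $\ell N\mid u$ and $\lambda\notin\bar\Lambda_0$, then $\xi=\ell\lambda/u$ has index $u$. Finally, if $\bar\Lambda_0=\ell\bar\Lambda$, a class of order $n$ has index $n$ when $N\nmid n$, and index $\ell n$ when $N\mid n$.
\end{proof}

\subsection{The canonical bundle formula}\label{cbfsec}
Assume that $F$ is abelian or bielliptic. The local invariants of such degenerations were studied by Ohno \cite{Oh} by means of log minimal models, following Ueno and Oguiso. We need a version that keeps track of the torsor.

Let $\rho$ generate $\omega_{X_K/K}^{\otimes b}$, and let $Z\to X_K$ be the \'etale cover given by $\sqrt[b]\rho$. Then $Z$ is a torsor under an abelian surface $J$. If $b>1$, a generator $g$ of the covering group acts on $\operatorname{Lie}J$ with eigenvalues $1$ and a primitive $b$-th root of unity. So $J$ is isogenous to the product of the elliptic curves $E_1=(J^g)^0$ and $E_2=(g-1)J$.

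Let $\alpha,\beta$ be the jumps of $J$ at $P$. If $b=1$ we order them so that $\alpha\le\beta$. If $b>1$, then $\alpha$ is the jump of $E_1$ and $\beta$ that of $E_2$. For $k\ge1$ and $j\in\Z/b$, put $s=t^{1/k}$, and let $Z_{k,j}$ be the cover of $X_K\otimes L_k$ given by $\sqrt[b]{s^{-j}\rho}$. We call $(k,j)$ \emph{soluble} if $Z_{k,j}(L_k)\ne\emptyset$.

\begin{pro}\label{cbf}
For a suitable $\sigma$, the divisor $A$ is the sum of an integral divisor of degree $e(J)-2$ and $\sum_Pd_PP$, where
\[d_P=1-\alpha-\beta-\max_{(k,j)\ \mathrm{soluble}}\frac{1-\{k\alpha\}-\{k\beta+j/b\}}k.\]
If the maximum is attained at $k=k_P$, then $bd_P\in\frac1{k_P}\Z$.
\end{pro}
\begin{proof}
Let $\sigma$ be the product of $\rho$ and the $b$-th power of a rational one-form on $C$. Its $b$-th root is a rational section of $\omega_C\otimes\det\E$, whose divisor has degree $e(J)-2$. After subtracting this divisor we may assume that $\sigma=(dt\wedge\omega)^b$ near $P$, where $\omega$ generates $\det\E$. Let $d_P$ be the resulting coefficient of $A$.

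The Jacobian of $Z_{k,j}$ is isogenous to the product of $E_1$ and a twist of $E_2$ when $b>1$. In all cases its jumps over $L_k$ are $\{k\alpha\}$ and $\{k\beta+j/b\}$. Let $\gamma$ be their sum. By (N1), the form $s^{k(\alpha+\beta)-\gamma}\omega$ generates the invariant two-forms on its N\'eron model $\mathcal Z$. If $(k,j)$ is soluble, then $\mathcal Z$ is a smooth model of $Z_{k,j}$, and along its special fiber
\begin{equation}\label{ordN}
\frac{\ord\sigma}{b\cdot\ord t}=\frac{k-1-k(\alpha+\beta)+\gamma}k.
\end{equation}
Regular pluricanonical forms on $X$ pull back to regular forms on $\mathcal Z$. Hence $d_P$ is at most this number.

Conversely, let $E\subset f^{-1}(P)$ be a component that computes $d_P$, and let $k$ be its multiplicity. The normalized base change to $L_k$ is \'etale over the generic point of $E$, and a divisor $E'$ over $E$ has multiplicity one. Choose $j$ so that $b$ divides the order of $s^{-j}\rho$ along $E'$. Then the normalization in $Z_{k,j}$ is \'etale over the generic point of $E'$. We obtain a birational model of $Z_{k,j}$ that is smooth over the base at the generic point of a divisor $E''$ over $E$. By Hensel's lemma $(k,j)$ is soluble. By the N\'eron mapping property, a neighborhood of that generic point maps to $\mathcal Z$. So the left side of \eqref{ordN}, computed along $E''$, is at least the right side. Along $E''$ it equals $d_P$. This proves the formula, and the last assertion follows from it.
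\end{proof}

\section{K3 or Enriques fibrations}\label{k3}
We use the following result of Chen.

\begin{thm}[{\cite[Section 3, Example 5.3 and Appendix]{Ch}}]\label{chen}
Assume that $\kappa(X)=1$ and $C=\Pp^1$.
\begin{enumerate}[(1)]
\item If $F$ is a K3 surface, then $v\ge\frac1{42}$. There is an example with $A\sim K_C+\frac12P+\frac23P'+\frac67P''$.
\item If $F$ is an Enriques surface, then $\chi(\Oo_X)=1$ and $v\ge\frac1{20}$. If $v<\frac1{12}$, a minimal model of $X$ has the basket $\{(2,1)\times5,(4,1)\times2,(5,1),(5,2)\}$.
\end{enumerate}
\end{thm}

\begin{pro}\label{enr}
If $F$ is an Enriques surface and $v>0$, then $|mK_X|$ defines $f$ for all even $m\ge28$.
\end{pro}
\begin{proof}
By Lemma \ref{van} we may assume that $v<\frac1{12}$. Let $f'\colon X'\to C$ be a minimal model and let $m\ge2$ be even. The sheaves $R^if'_*\Oo(mK_{X'})$ are torsion free by \cite[Theorem 10.19]{Ko}. For $i>0$ they have rank $h^i(\Oo_F)=0$, so they vanish. Also $H^1(C,\rd{mA})=0$. Hence $P_m(X)=\chi(mK_{X'})$. By Reid's formula \cite{Re}, this number depends only on $\chi(\Oo_X)$ and the basket. By Theorem \ref{chen}(2), $X$ therefore has the same plurigenera as the threefold of Example \ref{exE} below:
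\begin{equation}\label{245}
P_m(X)=1+\frac m2-\Big\lceil\frac m4\Big\rceil-\Big\lceil\frac m5\Big\rceil.
\end{equation}
This is at least $2$ for $m=28,30,\dots,40$, and Lemma \ref{van} covers $m\ge42$.
\end{proof}

\section{Abelian or bielliptic fibrations}\label{ab}
In this section $F$ is abelian or bielliptic and $v>0$. We keep the notation of Section \ref{cbfsec}. We say that $f$ \emph{has a constant part} if either $b=1$ and the constant part of $J$ is non-zero, or $b>1$ and $E_1$ is defined over $\Cc$.

\subsection{Fibrations with a constant part}
As in \cite[Section 4.2]{Ch}, we pass to an elliptic surface and look at its $\jj$-function.

\begin{pro}\label{const}
If $f$ has a constant part and $v<\frac1{42}$, then $b=2$ and $R(X)\cong R_2[\frac6{11},\frac{13}{22}]$.
\end{pro}
\begin{proof}
If $b=1$ and $J$ is constant, Proposition \ref{cbf} shows that $v$ is a Hurwitz sum, which is impossible. So a complex elliptic curve $B$ acts non-trivially on $X_K$. By Weil's regularization theorem and the theorem of Nishi and Matsumura (see \cite{Br}), a birational model of $X$ maps equivariantly onto a quotient of $B$ by a finite subgroup. Thus $X$ is birational to $(B\times D)/G$, where $G\subset B$ is a finite group acting on a surface $D$. The action on $B\times D$ is free. So $\kappa(D)=1$, we may take $D$ minimal, and $R(X)=R(D)^G$.

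Let $D\to C_0$ be the elliptic fibration, with multiplicities $n_Q$, and put $\chi=\chi(\Oo_D)$. Let $H$ be the image of $G$ in $\operatorname{Aut}C_0$ and let $n=|H|$. Then $C=C_0/H$, and Kodaira's formula gives
\[nv=\chi+2g(C_0)-2+\sum_Q\Big(1-\frac1{n_Q}\Big).\]
By the Riemann--Hurwitz formula $v-\chi/n$ is a Hurwitz sum, so it is not positive. Hence $\chi\ge1$ and $g(C_0)\le1$. An abelian group acting faithfully on a curve of genus one with quotient $\Pp^1$ has order at most $9$, which would give $v\ge\frac19$. So $C_0=\Pp^1$.

Now $nv\ge\frac16$, so $n\ge8$, and $H$ is cyclic with fixed points $0,\infty$. A multiple fiber over $\Cc^*$ would give $nv\ge n/2-1$. Hence there is none, and
\[nv=\chi-\frac1{n_0}-\frac1{n_\infty}.\]
There is a singular fiber over $\Cc^*$. Otherwise $D$ would be isotrivial and $\chi$ would be the sum of the two jumps at $0$ and $\infty$. Then $\chi=1$ and both fibers would be additive, hence not multiple, giving $v<0$. As the Euler number of $D$ is $12\chi$, we get $n\le12\chi$, and so $0<nv<2\chi/7$. This leaves two possibilities:
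\[\chi=1,\ \ n_0,n_\infty\ge2,\ \ n\ge8;\qquad\text{or}\qquad\chi=2,\ \ \{n_0,n_\infty\}=\{1,2\},\ \ n\ge22.\]

In both cases $n>6\chi$, so the singular fibers over $\Cc^*$ are $n$ fibers of type $I_1$. The $\jj$-function is $H$-invariant, non-constant, and of degree at most $12\chi$. It therefore induces an isomorphism $C\cong\Pp^1$, and it is unramified on $\Cc^*$. At a smooth fiber $\jj$ cannot take the value $0$ or $1728$ simply. So we may assume that $\jj(0)=0$ and $\jj(\infty)=1728$. Counting Euler numbers, we find that either $n=12\chi$, or $n=22$ with a fiber of type $II$ at $0$ and the double fiber at $\infty$.

Suppose that $n=12\chi$. Then the Jacobian of $D$ is smooth over $0$ and $\infty$. Let $h\in G$ map to a generator of $H$. It acts on the Hodge bundle $\Oo(\chi)$, with eigenvalues $\lambda_0,\lambda_\infty$ at the fixed points. We have $\lambda_0^6=\lambda_\infty^4=1$, and $\lambda_0/\lambda_\infty$ has order $n/\chi=12$. So $\lambda_0$ has order $3$ or $6$, and $\lambda_\infty$ has order $4$. The element $h^n$ is the translation by an $h$-invariant torsion section. This section is killed by $3$ at $0$ and by $2$ at $\infty$, so it is zero. Thus the generic fiber of $D$ descends to a curve of genus one over $K$. Since $\jj$ has degree one on $C$, the Jacobian of this curve is additive at $\jj=0$ and $\jj=1728$. So the curve has local points there, and $n_0=n_\infty=1$. This is a contradiction.

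Hence $n=22$, and from the zeros of $\jj$ and $\jj-1728$ we see that the Jacobian of $D$ is $y^2=x^3+t^8x+t$. The group $G$ acts on it through the maps $(x,y,t)\mapsto(\lambda^2x,\lambda^3y,\lambda^6t)$ with $\lambda^{44}=1$. All such $\lambda$ occur, because $n=22$. The space $H^0(D,mK_D)$ has the basis $t^i(dt\wedge dx/y)^m$, $0\le i\le m/2$, and $G$ acts on these forms by $\lambda^{6i+5m}$. Such a form is invariant if and only if $m=2m'$ and $i=13m'-22r$ for integers $m',r$. The inequalities $0\le i\le m'$ become $\frac6{11}m'\le r\le\frac{13}{22}m'$.
\end{proof}

\subsection{Abelian fibrations without constant part}
Let $b=1$, and assume that the constant part of $J$ is zero. Then $e:=e(J)\ge2$ by (N3). Put
\[\Delta=(\Sigma\setminus\{0\})\cup\{\tfrac25,\tfrac35,\tfrac38,\tfrac58,\tfrac3{10},\tfrac7{10},\tfrac5{12},\tfrac7{12}\}.\]
This set is stable under $x\mapsto1-x$.

\begin{lem}\label{local}
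Let $\alpha\le\beta$ be the jumps and $u$ the index of $X_K$ at $P$.
\begin{enumerate}[(1)]
\item If $\alpha=0$, then $\beta\in\Sigma$ and $d_P=1-\vartheta(u,\beta)$. This is zero or at least $\frac1{12}$.
\item If $\alpha>0$ and $\alpha+\beta<1$, then $d_P=0$.
\item If $\alpha+\beta\ge1$, then $d_P=-\alpha$ and $\alpha\in\Delta$. If the denominator $n$ of $\alpha$ is $5,8,10$ or $12$, then $\beta=1-1/n$.
\end{enumerate}
\end{lem}
\begin{proof}
Proposition \ref{cbf} reads $d_P=1-\max_{u\mid k}(1+\rd{k\alpha}+\rd{k\beta})/k$. The characteristic polynomial of $T$ is integral of degree four. So either $\alpha,\beta\in\Sigma$, or $\pm\alpha,\pm\beta$ are the four elements of order $n$ in $\Q/\Z$ for some $n\in\{5,8,10,12\}$.

In (1) the maximum is attained at $k=u$. If $d_P\ne0$, then $d_P\ge1/u$ and $d_P\ge\frac16-1/u$, so $d_P\ge\frac1{12}$. In (2) and (3) no jump is zero, so $u=1$. In (2) the maximum is $1$, attained at $k=1$.

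In (3) the maximum is at most $1+\alpha$. This value is attained at the denominator $k=n$ of $\alpha$, provided that $\beta\ge1-1/n$. If $\alpha\in\Sigma$, then $\beta\ge\max\{\alpha,1-\alpha\}=1-1/n$. Otherwise one of the jumps is $1/n$ or $1-1/n$. It cannot be $1/n$, since the other jump would then be less than $1-1/n$. So $\beta=1-1/n$ and $\alpha\in\Delta$.
\end{proof}

The next lemma is the global obstruction mentioned in the introduction.

\begin{lem}\label{nine}
Assume that $e=2$, that the jumps at $0$ are $0,\beta$, and that the jumps at $\infty$ are $1-\delta,1-\eta$, where
\[(\beta,\delta,\eta)=(\tfrac13,\tfrac25,\tfrac15),\quad(\tfrac13,\tfrac38,\tfrac18)\quad\text{or}\quad(\tfrac23,\tfrac7{10},\tfrac1{10}).\]
Then the index at $0$ of a $J$-torsor is prime to $3$ or divisible by $9$.
\end{lem}
\begin{proof}
Put $\tau=\beta+\frac1{12}$ and $z=e^{2\pi\ii\tau}$. Let $\mathbb W$ be the homology local system of $J$, with fiber $V_\Cc$, twisted by the character of $\pi_1(\Cc^*)$ with value $z$. By Zucker's theorem \cite{Zu}, applied on the cover $t=s^{12}$, the intersection homology $IH_1(\Pp^1,\mathbb W)$ has a Hodge decomposition of weight two. The parts of type $(2,0)$ and $(0,2)$ are given by the square-integrable holomorphic one-forms with values in $t^{\pm\tau}\E$. The Hermitian intersection form is negative definite on the part of type $(1,1)$, as in the Hodge index theorem.

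\emph{Step 1: all classes have type $(1,1)$.}
By (N3) we have $\E\cong\Oo(1)^{\oplus2}$. By (N1) there are non-zero $\omega_1,\omega_2\in H^0(\E(-\infty))$ such that $\omega_1$ lies in $\Hh$ near $0$ and $t^\delta\omega_2$ lies in $\Hh$ near $\infty$. Suppose that they are proportional, and let $\E\to\Oo(1)$ be the quotient that kills them. The image of $\Hh$ in it has degree at most $1-\beta-(1-\eta)<0$ times the degree of the cover, contrary to (N2). So $\omega_1,\omega_2$ are a basis of $\E$ over $\Cc$, and $\Hh$ has the bases
\begin{equation}\label{frames}
\omega_1,\ t^\beta\omega_2\ \text{ at }0,\qquad t^\eta\omega_1,\ t^\delta\omega_2\ \text{ at }\infty.
\end{equation}
The Hodge metric on $\Hh$ is locally bounded below by a smooth metric. So if $(\phi_1\omega_1+\phi_2\omega_2)\,dt/t$ is square integrable, the functions $\phi_i$ are holomorphic over $\Cc^*$, all exponents of $t$ in $\phi_1$ lie in $(0,\eta)$, and all exponents in $\phi_2$ lie in $(\beta,\delta)$. Neither interval meets $\pm\tau+\Z$. Hence $\phi_1=\phi_2=0$, and the intersection form is negative definite.

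\emph{Step 2: an inequality.}
Let $\langle\,,\rangle$ be a polarization on $V$, with the sign of the intersection form of a curve, and put $\psi(x,y)=\langle x,\bar y\rangle$. Choose standard counterclockwise loops around $0$ and around the points $Q\in\Cc^*$ of bad reduction, with monodromies $T$ and $S_Q$. The monodromies of $\mathbb W$ at $0$ and $\infty$ do not have the eigenvalue $1$. Given $Q$ and $x\in V_\Cc$, put $a=(S_Q-1)x$ and $y=(1-zT)^{-1}a$. The loop around $Q$ with coefficient $x$ and the loop around $0$ with coefficient $y$ form a cycle. These cycles identify the first homology of the punctured line with $\bigoplus_QV_\Cc$, and they identify its quotient $IH_1$ with $\bigoplus_QV_\Cc/\ker(S_Q-1)$.

Draw the cycle as two circles joined by an arc with coefficient $a$. A parallel copy crosses it once on each circle, so its self-intersection is $\psi(x,a)-\psi(zTy,a)$. This is Meyer's form \cite{Me}. (As a check on the sign, two equal vanishing cycles on a surface give $-2$.) By Step 1,
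\begin{equation}\label{neg}
\psi(x,a)+\psi\big((1-\bar zT^{-1})^{-1}a,a\big)<0\qquad\text{whenever }a\ne0.
\end{equation}

Write $V=V'\oplus V''$ as in Lemma \ref{index}. The sum is orthogonal, and we write $a=a'+a''$. On $V''$ the operator $\nu=T-1$ satisfies $\nu^2=0$ and $\psi(\nu w,w)\ge0$, by the Picard--Lefschetz formula. The space $V'_\R$ is the Lie algebra of an elliptic curve in the limit fiber. Its complex structure $I$ defines a norm by $\|w\|^2=\langle w,I\bar w\rangle$. The periods of $\omega_2$ on $V'$ behave like $t^{-\beta}$, so $T=e^{-2\pi\beta I}$ on $V'$. Write $a'=a_++a_-$ with $Ia_\pm=\pm\ii a_\pm$. Then $\psi(a_\pm,a_\pm)=\pm\ii\|a_\pm\|^2$. We have
\[\frac1{1-e^{-2\pi\ii\phi}}=\frac12-\frac\ii2\cot\pi\phi,\qquad(1-\bar zT^{-1})^{-1}\big|_{V''}=\frac1{1-\bar z}+\frac\nu{|1-z|^2}.\]
Take real parts in \eqref{neg} and drop the non-negative term coming from $\nu$. Since $\cot\frac\pi{12}=2+\sqrt3$, we get for $a\ne0$
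\begin{equation}\label{ineq}
2\re\psi(x,a)+(2+\sqrt3)\|a_+\|^2-c_1\|a_-\|^2+c_2\im\psi(a'',a'')<0.
\end{equation}
Here $c_1=\cot\pi(\tau+\beta)$ and $c_2=\cot\pi\tau$. These numbers are $-1$ and $2-\sqrt3$ in some order, so both are at most $2-\sqrt3$.

\emph{Step 3: the lattice.}
Let $\Lambda',\Lambda''$ be the intersections of $\Lambda$ with $V',V''$, and let $M',M''$ be its projections. Then $M'/\Lambda'\cong M''/\Lambda''$. Through $T$, both $\Lambda'$ and $M'$ are free modules of rank one over $\Z[\zeta_3]$, and $(T-1)^2M'\subset\Lambda'$. If $(T-1)M'\not\subset\Lambda'$, then $M'/\Lambda'\cong(\Z/3)^2$. So $\Lambda''=3M''$ and $\bar\Lambda_0=3\bar\Lambda$, and Lemma \ref{index} gives the assertion.

It remains to exclude the case $(T-1)M'\subset\Lambda'$. Since $\sqrt3I=\pm(T-T^{-1})$, we would then have $\sqrt3IM'\subset\Lambda'$. Fix $Q$, and let $x$ be a shortest non-zero vector of $\Lambda'$. Then $a$ is real, so $\|a_\pm\|^2=\frac12\|a'\|^2$ and $\psi(a'',a'')=0$. If $a\ne0$, then \eqref{ineq} gives $2\langle x,a'\rangle+\sqrt3\|a'\|^2<0$, which is equivalent to
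\[\|x-\sqrt3Ia'\|<\|x\|.\]
The vector on the left lies in $\Lambda'$, so it is zero. Thus each of the three shortest vectors $x,Tx,T^2x$ satisfies one of the two linear conditions $a=0$ and $a'=-Ix/\sqrt3$. Any two of these vectors span $V'$, so one of the two conditions holds on all of $V'_\Cc$.

Suppose that it is the second. Take $x\in V'_\Cc$ with $Ix=\ii x$ and $\|x\|=1$. Then $a_+=-\ii x/\sqrt3$, $a_-=0$ and $\psi(x,a)=-1/\sqrt3$. The equation $\psi(x+a,x+a)=\psi(x,x)$ gives $\psi(a'',a'')=-\ii/3$. So the left side of \eqref{ineq} is at least $-2/\sqrt3+2\sqrt3/3=0$, a contradiction.

Hence every $S_Q$ is the identity on $V'$. Then the monodromy at $\infty$ has an eigenvalue of order three, contrary to the hypothesis.
\end{proof}

\begin{pro}\label{abel}
If $b=1$, $f$ has no constant part and $v<\frac1{42}$, then $R(X)$ is one of the $52$ rings with $b=1$ in Table \ref{list}.
\end{pro}
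\begin{proof}
Let $q_P$ be the denominator of $d_P$. It divides $k_P$, so Proposition \ref{cbf} and (N2) give
\[v\ge-2+\mu(J)+\sum_P\Big(1-\frac1{k_P}\Big)\ge-2+\sum_P\Big(1-\frac1{q_P}\Big).\]
This Hurwitz sum is therefore not positive. If at least three $q_P$ exceed $1$, they are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,q)$ with $q\le6$, or $(2,2,q)$. In all but the last case their least common multiple is at most $30$, so $v\ge\frac1{30}$. In the last case, and also when at most one $q_P$ exceeds $1$, the number $v$ is congruent modulo $\Z$ to a single $d_P$. Then $v\ge\frac1{12}$ by Lemma \ref{local}.

So there are exactly two points $P_1,P_2$ with $d_P\ne0$, and $v=e-2+d_{P_1}+d_{P_2}$. As $e\ge2$, one of the two coefficients is negative, say $d_{P_1}=\delta-1$ with $\delta\in\Delta$. By Lemma \ref{mono}, $R(X)\cong R_1[\theta,\delta]$ with $\theta=\delta-v$. If $d_{P_2}$ is negative too, then $\theta\in\Delta$. The only elements of $\Delta$ at distance less than $\frac1{42}$ are $\frac25,\frac5{12}$ and $\frac7{12},\frac35$. These two pairs give isomorphic rings, by exchanging $P_1$ and $P_2$.

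Otherwise $e=2$ and $\theta=\vartheta(u,\beta)$, where $0,\beta$ are the jumps and $u$ is the index at $P_2$. Let $\beta^*$ be the largest element of $\Sigma$ below $\delta$, and put $\epsilon=\delta-\beta^*$. Since $\epsilon\ge\frac1{30}$, we have $\beta\le\beta^*<\theta$, and so $\theta=\vartheta(u,\beta^*)$. With $c=1-\{u\beta^*\}$ this says $v=\epsilon-c/u$. The condition $0<v<\frac1{42}$ becomes
\[\epsilon^{-1}<u/c<(\epsilon-\tfrac1{42})^{-1}.\]
The number $c$ depends only on $u$ modulo the denominator of $\beta^*$. Going through the residue classes gives the following solutions.
\[\begin{array}{c|c|c|l}
\delta&\beta^*&\text{range of }u/c&u\\\hline
\frac16,\frac12,\frac23&0,\frac13,\frac12&(6,7)&\text{none}\\
\frac58&\frac12&(8,\frac{168}{17})&\text{none}\\
\frac35&\frac12&(10,\frac{105}8)&12\\
\frac14&\frac16&(12,\frac{84}5)&13\\
\frac13&\frac14&(12,\frac{84}5)&16\\
\frac5{12}&\frac13&(12,\frac{84}5)&5,10,15\\
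\frac7{12}&\frac12&(12,\frac{84}5)&7,14,16\\
\frac34&\frac23&(12,\frac{84}5)&11,15\\
\frac56&\frac34&(12,\frac{84}5)&11,16\\
\frac3{10}&\frac14&(20,\frac{420}{11})&7,14,17,18,21,24,25,28,32,36\\
\frac25&\frac13&(15,\frac{70}3)&13,18,21\\
\frac38&\frac13&(24,56)&11,14,17;\ \ 19,22,\dots,37;\ \ 27,30,\dots,54\\
\frac7{10}&\frac23&(30,105)&13,16,\dots,34;\ \ 23,26,\dots,68;\ \ 33,36,\dots,102
\end{array}\]
Suppose that $3\mid u$ in one of the last three rows. Then $\beta^*-\beta<1/u<\frac1{12}$, so $\beta=\beta^*$. By Lemma \ref{local}(3), Lemma \ref{nine} applies with $P_1=\infty$ and $P_2=0$, and it gives $9\mid u$. The row $\delta=\frac5{12}$ gives $\theta=\frac25$, which we have already met. The remaining values of $\vartheta(u,\beta^*)$ are those of Table \ref{list}.
\end{proof}

\subsection{Bielliptic fibrations without constant part}
Let $b>1$, and assume that $E_1$ is not constant, so that $e(E_1)\ge1$. Put $N=12,6,4,6$ for $b=2,3,4,6$ respectively. Since $E_2$ has an automorphism of order $b$, its jumps lie in $\frac1N\Z$. By Proposition \ref{cbf},
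\begin{align}
w_P:=d_P+\beta&=\min_{(k,j)\ \mathrm{soluble}}\Big(1-\vartheta(k,\alpha)+\frac{\{k\beta+j/b\}}k\Big)\ge0,\label{w}\\
v&=e(E_1)-2+\mu(E_2)+\sum_Pw_P.\label{vw}
\end{align}

\begin{lem}\label{add}
If $\alpha\ne0$ at $P$, then $w_P\in\frac1N\Z$. Moreover $bd_P\in\Z$, except possibly in two cases: $b=2$, $\alpha=\frac12$, where $2d_P$ has denominator at most $2$, and $b=2$, $\alpha=\frac34$, where $2d_P$ has denominator at most $3$.
\end{lem}
\begin{proof}
The element $g$ acts on the curve $Z/E_2$ by a translation. This translation has order $b$, since a non-trivial power of $g$ that preserved the fibers of $Z\to Z/E_2$ would have fixed points. So $J/E_2$, which is isogenous to $E_1$, has a $K$-point of order $b$. At an additive fiber, torsion points inject into the component group. Hence $(b,\alpha)$ is one of the pairs treated below.

If $\beta+j/b\notin\Z$, no jump of the Jacobian of $Z_{1,j}$ is zero, so $(k,kj)$ is soluble for all $k$. In particular $k=1$ gives a value $\bar\beta$ in \eqref{w}, where $\bar\beta\in(0,1/b]$ is congruent to $\beta$ modulo $1/b$.

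\emph{Case 1: $(b,\alpha)=(2,\frac14)$ or $(3,\frac13)$.} For $k\ge2$ we have $1-\vartheta(k,\alpha)\ge1/b$. So the minimum is attained at $k=1$, and $bd_P\in\Z$.

\emph{Case 2: $(b,\alpha)=(2,\frac34)$, $(3,\frac23)$ or $(4,\frac12)$.} Write $\alpha=1-1/n$. Then $\vartheta(k,\alpha)=1$ for $k\le n$. Inspection of $\Sigma\cap\frac1N\Z$ shows that some $\beta+j/b$ has a denominator $k$ with $2\le k\le n$. The pair $(k,kj)$ gives $w_P=0$, so $d_P=-\beta$.

\emph{Case 3: $(b,\alpha)=(2,\frac12)$.} If $\bar\beta=\frac12$, then $k=2$ gives $w_P=0$. Otherwise $\bar\beta\in\{\frac16,\frac14,\frac13\}$. For $k=3$ and $k\ge5$ we have $1-\vartheta(k,\frac12)\ge\frac13\ge\bar\beta$. For $k=4$ the value in \eqref{w} is at least $\frac14$, and it is at least $\frac13$ when $\bar\beta=\frac13$. So the minimum is attained with $k\le2$, and $2d_P\in\frac12\Z$.

This gives $w_P\in\frac1N\Z$ in all cases. It also gives the assertion about $bd_P$, except when $b=3$, $\alpha=\frac23$ and $\beta\notin\frac13\Z$. We exclude that case from the second assertion, which will be used only for $b=2$.
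\end{proof}

\begin{pro}\label{biel}
If $b>1$, $f$ has no constant part and $v<\frac1{42}$, then $b=2$ and $R(X)$ is one of the six rings with $\delta=\frac12$ or $\frac23$ in Table \ref{list}.
\end{pro}
\begin{proof}
At a point with $\alpha=0$ we have $w_P=1-c_P/k_P$, with $c_P\in\frac1N\Z$ and $0<c_P\le1$. If $k_P\le2$ at all such points, then $v\in\frac1{2N}\Z$ and $v\ge\frac1{24}$. So there is such a point $P_2$ with $k:=k_{P_2}\ge3$, and $w_{P_2}\ge\frac23$. By \eqref{vw} it follows that $e(E_1)=1$, and that $k_P=1$ at all other points with $\alpha=0$. Thus
\[v=\epsilon-\frac ck,\qquad\text{where}\quad c=c_{P_2},\quad\epsilon=\mu(E_2)+\sum_{P\ne P_2}w_P\in\tfrac1N\Z.\]
Hence $v\ge\frac1{Nk}$ and $v\ge\frac1N-\frac1k$. Together these give $v\ge\frac1{N(N+1)}$. So $N=12$ and $b=2$.

By (N2), the jumps of $E_1$ add up to at most $1$. By Lemma \ref{add}, the number $\sum_{P\ne P_2}2d_P$ therefore has a denominator $n\le3$, and if $n>1$ then exactly one of its terms is not an integer. Since $2d_{P_2}\in\frac1k\Z$, we have $2v\ge\frac1{nk}$. So $nk>21$ and $k\ge8$. Then $\epsilon<\frac18+\frac1{42}<\frac16$, so $\epsilon=\frac1{12}$. Now $\frac1{12}-\frac1k<\frac1{42}$ gives $k\le16$, and hence $n>1$.

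Let $P_1\ne P_2$ be the point with $2d_{P_1}\notin\Z$, and put $\delta=\{2d_{P_1}\}$. By Lemma \ref{mono}, $R(X)\cong R_2[\theta,\delta]$ with $\theta=\delta-2v\in\frac1k\Z$. Let $\beta$ be the jump of $E_2$ at $P_2$. Modulo $\Z$ we have $\frac16-2c/k=2v\equiv\delta-2\beta-2c/k$. Since $\beta\in\Sigma$, this excludes $\delta=\frac13$. So $\delta$ is $\frac12$ or $\frac23$. The fractions of denominator at most $16$ in the interval $(\delta-\frac1{21},\delta)$ are $\frac5{11},\frac6{13},\frac7{15}$ in the first case, and $\frac58,\frac7{11},\frac9{14}$ in the second.
\end{proof}

\section{Optimal bounds for the Iitaka fibration}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
If $v\ge\frac1{42}$, Lemma \ref{van} applies to every $m\ge86$ divisible by $b$. If $v<\frac1{42}$, then $C=\Pp^1$ by the same lemma, and $F$ is abelian or bielliptic by Theorem \ref{chen}. By Propositions \ref{const}, \ref{abel} and \ref{biel}, the ring $R(X)$ is in Table \ref{list}. Conversely, every ring in the table has $(\delta-\theta)/b<\frac1{42}$. The rings are distinct by Lemma \ref{mono}, and they are realized in Examples \ref{exA}, \ref{exB} and \ref{exC}.
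\end{proof}

Suppose that $\theta$ and $\delta$ have denominators $q,q'$ and that $\delta-\theta=1/(qq')$. Then $R_1[\theta,\delta]$ is a polynomial ring with generators of degrees $q$ and $q'$, so its Hilbert function is $p_{q,q'}$. We have $p_{q,q'}(m)\le1+\rd{m/(qq')}$, and $p_{q,q'}(m)\ge2$ if and only if $p_{q,q'}(m-qq')\ge1$. By Sylvester's formula, the largest $m$ with $p_{q,q'}(m)\le1$ is $2qq'-q-q'$.

\begin{lem}\label{three}
If $\kappa(X)=1$, $b\mid m$ and $m\ge92$, then $P_m(X)\ge p(m)$. For every $m$ there is an abelian fibration with $\kappa(X)=1$ and $P_m(X)=p(m)$.
\end{lem}
\begin{proof}
The intervals $[\frac{16}{23},\frac7{10}]$, $[\frac{10}{27},\frac38]$ and $[\frac5{17},\frac3{10}]$ of Table \ref{list} give the Hilbert functions $p_{10,23}$, $p_{8,27}$ and $p_{10,17}$. This proves the second assertion. If $v<\frac1{90}$, the table shows that $b=1$ and that $[\theta,\delta]$ contains one of these three intervals. If $v\ge\frac1{90}$, then $(m-1)v>1+\rd{m/230}\ge p(m)$, and Lemma \ref{van} applies.
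\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{van} we may assume that $C=\Pp^1$. Part (1) follows from that lemma and Theorem \ref{chen}(1), whose example has $P_{85}=1$. Part (2) is Proposition \ref{enr}, and Example \ref{exE} has $P_{26}=1$. In (3), Theorem \ref{main} shows that either $v\ge\frac1{66}$ or $R(X)\cong R_2[\frac9{14},\frac23]$. In the first case Lemma \ref{van} applies. In the second case $P_m=p_{3,14}(m/2)$, and the last even $m$ with $P_m\le1$ is $134$. Part (4) follows from Lemma \ref{three}, because the last $m$ with $p(m)\le1$ is $2\cdot230-33=427$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
If $12\nmid m$, then $P_m$ vanishes for the product of a curve of genus two and a bielliptic surface with $b=3$ or $b=4$. For $m=12,24,\dots,84$ we have $p(m)=0$. So the formula for the minimum follows from Lemma \ref{three}.

The multiples of $12$ with $p_{10,23}(m)\ge2$ are $240,276,300,336,360,372$ and those from $396$ on. Among them, $p_{8,27}(m)\le1$ only for $m=276,300$, and $p_{10,17}(m)\ge2$ always. This gives (1), since Lemma \ref{van} covers these $m$ when $g(C)\ge1$. The multiples of $12$ with $p_{10,23}(m)\ge1$ are $60,96,120,132$ and those from $156$ on. Among them, the only zeros of the other two functions are $p_{8,27}(60)$ and $p_{10,17}(96)$. This gives (2).
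\end{proof}

We finish with the examples. In the first two, $K=\Cc(t)$ and $X$ is a smooth projective model of the given surface over $K$.

\begin{eg}[The $52$ abelian cases]\label{exA}
We need abelian surfaces $J$ that are semistable over $\Cc^*$, with a basis $\omega_1,\omega_2$ of $\E|_{\Cc^*}$ satisfying \eqref{frames}. Let $E$ be the curve $y^2=x^3+x+t$. We take the following surfaces.
\[\begin{array}{l|ccc}
J&\beta&\delta&\eta\\\hline
E\times(y^2=x^3+tx+t)&\frac16&\frac14&\frac16\\
E\times(y^2=x^3+tx+t^2)&\frac14&\frac13&\frac16\\
E\times(y^2=x^3+t^3x+t^4)&\frac23&\frac34&\frac16\\
E\times(y^2=x^3+t^3x+t^5)&\frac34&\frac56&\frac16\\
\operatorname{Jac}(y^2=x^5+x^4+t)&\frac14&\frac3{10}&\frac1{10}\\
\operatorname{Jac}(y^2=x^5+x^4+t^2)&\frac12&\frac35&\frac15\\
\operatorname{Jac}(y^2=x^5+x^4+tx)&\frac13&\frac38&\frac18\\
\operatorname{Jac}(y^2=x^6+x^4+tx)&\frac13&\frac25&\frac15\\
\operatorname{Jac}(y^2=t^{-1}x^6+x^4+t^2x)&\frac23&\frac7{10}&\frac1{10}\\
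\operatorname{Res}_{\Cc(\sqrt t)/K}(y^2=x^3+x+\sqrt t)&\frac12&\frac7{12}&\frac1{12}
\end{array}\]
For the products, $\omega_1$ and $\omega_2$ are the forms $dx/y$ of the two factors. For the Jacobians, $\omega_1=x\,dx/y$ and $\omega_2=dx/y$. For the Weil restriction, $\omega_1=\omega_++\omega_-$ and $\omega_2=(\omega_+-\omega_-)/\sqrt t$, where $\omega_\pm$ are the forms $dx/y$ on the two conjugate curves.

A non-zero root of a trinomial has multiplicity at most two. So all the curves are nodal over $\Cc^*$, and the two forms are a basis of $\E$ there. To check \eqref{frames}, rescale $x$ and $y$ by powers of $t$. For the elliptic curves, and for the curves of genus two at $\infty$, this gives a smooth limit. At $0$, the substitution $x=t^\beta x'$, $y=t^{2\beta}y'$ in a curve of genus two gives the limit $y'^2=x'^4+1$ or $y'^2=x'^4+x'$. The stable limit is this elliptic curve with its two points at infinity identified. The forms $\omega_1,t^\beta\omega_2$ tend to the basis $x'dx'/y'$, $dx'/y'$ of its regular differentials.

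In every case the jumps are $0,\beta$ at $0$ and $1-\delta,1-\eta$ at $\infty$, and $e(J)=2$. The constant part of $J$ is zero, because no jump at $\infty$ is zero.

Now let $[\theta,\delta]$ be an interval with $b=1$ in Table \ref{list}, and let $u$ be the denominator of $\theta$. Then $\theta=\vartheta(u,\beta)$. There is a local class of index $u$ at $0$. For the products, take a class of order $u$ for $E$, which has good reduction at $0$. In the other cases $u$ satisfies the condition of Lemma \ref{index}. By Theorem \ref{OS} there is a $J$-torsor with this class at $0$ that is locally trivial elsewhere. Lemma \ref{local}, whose proof does not use $v>0$, gives $d_0=1-\theta$, $d_\infty=\delta-1$, and $d_P=0$ at all other points. Hence $\kappa(X)=1$ and $R(X)\cong R_1[\theta,\delta]$.
\end{eg}

\begin{eg}[Six bielliptic cases]\label{exB}
Let $E_1$ be the curve $y^2=x(x^2+x+t+1)$. It has a point $\iota$ of order two, and $e(E_1)=1$. It is smooth at $0$, semistable over $\Cc$, and of type $III^*$ at $\infty$. For $\delta=\frac12$ let $E_2$ be $y^2=x^3+tx+t$, and for $\delta=\frac23$ let $E_2$ be $y^2=x^3+tx+t^2$. Then $e(E_2)=1$, and the non-zero jumps of $E_2$ are $\beta=\frac\delta2-\frac1{12}$ at $0$ and $1-\frac\delta2$ at $\infty$.

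Let $\theta=j/k$ be one of the three fractions listed for $\delta$. Then $c=j/2-k\beta$ lies in $(0,1]$, so $c=1-\{k\beta+j/2\}$. In the local group $H^1(L,E_1)=(\Q/\Z)^2$ at $0$, choose a class $\xi$ of order $k$ modulo $\langle\iota\rangle$ with $k\xi=j\iota$. By Theorem \ref{OS} there is an $E_1$-torsor $Y$ with this class at $0$ that is locally trivial elsewhere. Put
\[X_K=(Y\times E_2)/\langle(\iota,-1)\rangle.\]
This is a bielliptic surface with $b=2$. A pair $(k',j')$ is soluble at $0$ if and only if $k'\xi=j'\iota$, that is, if and only if it is a multiple of $(k,j)$. So $d_0=1-\beta-c/k=1-\theta/2$. By Case 2 in the proof of Lemma \ref{add} we have $d_\infty=\delta/2-1$. At all other points $(1,0)$ is soluble and $d_P=0$. Hence $R(X)\cong R_2[\theta,\delta]$.
\end{eg}

\begin{eg}[The last bielliptic case]\label{exC}
Let $D$ be the minimal elliptic surface with generic fiber $y^2=tx^4+x+t^7$. Its Jacobian is $y^2=x^3-4t^8x+t$, so $\chi(\Oo_D)=2$. Every fiber over $\Cc$ has a reduced component. There is no point over $\Cc((1/t))$, because $t$ is not a square and $tx^4+x+t^7$ has odd order for every $x$. So the fiber over $\infty$ is double. The group $\mu_{44}$ acts on $D$ by $(x,y,t)\mapsto(\lambda^{-2}x,\lambda^{-1}y,\lambda^6t)$, and it multiplies $dt\wedge dx/y$ by $\lambda^5$. Embed $\mu_{44}$ in an elliptic curve $B$, and put $X=(B\times D)/\mu_{44}$. The last paragraph of the proof of Proposition \ref{const} gives $R(X)\cong R_2[\frac6{11},\frac{13}{22}]$.
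\end{eg}

\begin{eg}[An Enriques fibration]\label{exE}
This example is modelled on Chen's K3 example. Let $S$ be the K3 surface that resolves the Hessian quartic $\sum x_i=\sum1/x_i=0$ in $\Pp^4$. The involution $\iota\colon(x_i)\mapsto(1/x_i)$ acts freely on $S$ (see \cite{DK}) and commutes with $\mathfrak S_5$. So $\mathfrak S_5$ acts faithfully on the Enriques surface $F=S/\iota$. It acts on the two-form of $S$ by signs, hence trivially on $H^0(F,2K_F)$. Let $\Gamma\to\Pp^1$ be an $\mathfrak S_5$-cover with branching orders $2,4,5$, and let $X$ be a resolution of $(F\times\Gamma)/\mathfrak S_5$.

In the hyperplane $\sum x_i=0$, the four-cycle $h=(1234)$ fixes only the points $(1,1,1,1,-4)$ and $(1,\zeta,\zeta^2,\zeta^3,0)$ with $\zeta^4=1\ne\zeta$. None of them lies on the quartic. By the holomorphic Lefschetz formula, $h$ acts on the two-form of $S$ by $-1$, so $\iota h$ preserves it. The fixed points of $h$ on $F$ come from fixed points of $\iota h$, so $h$ has determinant one at each of them. Elements of order five also have determinant one at their fixed points on $F$. An involution has an eigenvalue $-1$ on both factors of $F\times\Gamma$. By the Reid--Tai criterion \cite{Re}, the quotient has canonical singularities, and the quotient map is \'etale in codimension one. Thus $H^0(X,mK_X)=H^0(\Gamma,mK_\Gamma)^{\mathfrak S_5}$ for even $m$. This gives $v=\frac1{20}$ and formula \eqref{245}.
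\end{eg}

\medskip
\noindent\textbf{Note on Lemma \ref{add}.} The second assertion of that lemma should be read with the hypothesis $b=2$. The statement that is proved and used is this: if $\alpha\ne0$, then $w_P\in\frac1N\Z$; if moreover $b=2$, then $\alpha$ is $\frac14$, $\frac12$ or $\frac34$, and $2d_P$ has denominator at most $1$, $2$ or $3$ respectively.
\end{document}
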